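\documentclass[aps,prc,preprint]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\jpsi}{\mathrm{J/}\psi}
\newcommand{\scoh}{\sigma_{\rm coh}}
\newcommand{\sinc}{\sigma_{\rm inc}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Bp}{B_{\rm p}}
\newcommand{\Bh}{B_{\rm hs}}
\newcommand{\Nh}{N_{\rm hs}}
\newcommand{\Seff}{S_{\rm eff}}

\begin{document}

\title{\boldmath Lower bounds on the ratio of incoherent to coherent $\jpsi$ photonuclear production at all energies\unboldmath}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The energy-dependent hot-spot model predicts that the ratio of the incoherent to the coherent $\jpsi$ photonuclear cross section falls with energy, and the incoherent process is widely expected to disappear as the nucleus turns black. Here we prove that the ratio has a floor. For independently distributed nucleons and any translation-invariant scattering dynamics, it is at least $4\pi/(J\Seff)$, up to an explicit $1/A$ term. The constant $J$ is the Fisher information of the nuclear thickness function, $\Seff$ is the effective area of a nucleon in the medium, and the factor $4\pi$ is optimal. If adding a nucleon never lowers the mean amplitude, a version free of nucleon parameters holds at $t=0$: for lead, the quasi-free forward cross section is at least $0.40$~GeV$^{-2}$ times the integrated coherent one. In Glauber-Gribov hot-spot models in the optical approximation, nuclear effects cannot lower the ratio below $0.28$ of its impulse-approximation value. We also give bounds that avoid this approximation. In the black-disk limit the incoherent cross section grows at least as the square root of the coherent one. Mid-rapidity LHC data lie a factor of two to three above the strongest floors.
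\end{abstract}

\maketitle

\section{Introduction}

In the Good-Walker picture~\cite{GW,MP}, coherent $\jpsi$ photoproduction measures the mean gluon field of a nucleus and incoherent production measures its variance. Their ratio $\Rat=\sinc/\scoh$ is less sensitive to the meson wave function than either cross section, which has made it a favored observable in the search for gluon saturation~\cite{Review}.

Fluctuating hot spots were shown to matter for the variance in protons~\cite{MS16} and in nuclei~\cite{MS17}. With a number of hot spots that grows with energy~\cite{CCT}, Cepila, Contreras and Krelina found by Monte Carlo sampling that $\Rat$ decreases with energy~\cite{CCK}. The same model was later used to predict a maximum of the incoherent cross section at large $|t|$~\cite{CCMR}. Predictions are now also available from leading-twist shadowing~\cite{GSZ} and from JIMWLK evolution~\cite{MSS,MRSSZ}.

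The energy dependence has since been measured. ALICE finds that the growth of the incoherent cross section is suppressed at large $|t|$~\cite{ALICE25}. CMS finds a nearly constant $\Rat$ and reads it as evidence against the black-disk limit~\cite{CMS25}, where incoherent production is expected to disappear~\cite{KS}. It is known that in Glauber theory a contribution survives at the nuclear rim~\cite{GM,Tuchin,TW,LM}. These are evaluations within particular dynamics, and the general inequality of Pumplin~\cite{Pumplin} limits diffraction only from above. We know of no earlier result that says how small $\Rat$ can become.

Here we bound $\Rat$ from below without specifying the dynamics. The mean amplitude must drop to zero across the nuclear surface. It can do so only by responding to the positions of the nucleons, and since these fluctuate, the response generates a variance. The Cram\'er-Rao argument~\cite{CR} makes this quantitative, and the isoperimetric inequality relates the total drop to the coherent cross section.

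We then evaluate the bound for hot-spot models at any opacity, treat the black-disk limit, and compare with data. All numbers follow by arithmetic from closed formulas. Bounding fluctuations by a response is a familiar idea in statistical physics, see e.g.~\cite{DS}. Its application to the Good-Walker variance is the new element.

\section{Description of the formalism}

\subsection{The photon-nucleus cross section}

For one configuration of the nucleus, let $\mathcal N_r(b)$ be the scattering amplitude of a dipole of size $r$ at impact parameter $b$. The production amplitude is
\begin{equation}
F(b)=\int d\mu\;\mathcal N_r(b+\zeta r),\qquad
d\mu=\frac{d^2r\,dz}{4\pi}\,\Psi^*\Psi_{\rm V},
\end{equation}
where $\Psi^*\Psi_{\rm V}$ is the photon-meson overlap. The shift represents the off-forward phase, with $\zeta=1-z$ in~\cite{CCK} and $\zeta=1/2-z$ in~\cite{HXY,CCMR}. With $\tilde F(\Delta)=\int d^2b\,e^{-ib\cdot\Delta}F(b)$ and $|t|=\Delta^2$,
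\begin{equation}
\frac{d\scoh}{d|t|}=\frac{|\av{\tilde F}|^2}{4\pi},\qquad
\frac{d\sinc}{d|t|}=\frac{\Var\,\tilde F}{4\pi}.
\end{equation}
We consider one polarization at a time and omit the skewedness factor, which is common to both cross sections in~\cite{CCK}. Parseval's identity gives
\begin{equation}
\scoh=\int d^2b\,|\av{F(b)}|^2,\qquad \sinc=\int d^2b\;\Var\,F(b).
\end{equation}

\subsection{The nuclear configurations}

Nucleon $i$ has a transverse position $s_i$ and an internal state $\omega_i$, which may describe its hot spots or its color charges. We make two assumptions.
\begin{itemize}
\item[(i)] All $s_i$ and $\omega_i$ are independent. Each $s_i$ has the density $T(s)/A$, where $T$ is the nuclear thickness function. The $\omega_i$ have a common distribution, whose average we write $\E$.
\item[(ii)] $F(b)$ is bounded, symmetric in the nucleons, and unchanged when $b$ and all $s_i$ are shifted together. Its mean and the gradient of its mean are integrable.
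\end{itemize}
The amplitude may be complex and may depend on the nucleons in any nonlinear way. Further random variables, such as the noise of small-$x$ evolution, can be averaged into $F$. This leaves $\scoh$ unchanged and can only lower $\sinc$, so lower bounds on $\Rat$ remain valid.

The density will enter through its Fisher information,
\begin{equation}
J=\int d^2s\,\frac{|\nabla T(s)|^2}{T(s)}.
\end{equation}
For numerical values we take $T=\int dz\,\varrho$, with the Woods-Saxon density $\varrho=\varrho_0 f(\xi)$, $f=[1+e^{(\xi-R_A)/a}]^{-1}$, where $\xi$ is the three-dimensional radius. From $f'=-f(1-f)/a\le0$ and $f''\le f/a^2$ it follows that
\begin{equation}
|\nabla T|\le T/a,\qquad \nabla^2T\le T/a^2 .
\label{eq:WS}
\end{equation}

Let $\av{F}_{A-1}$ be the mean amplitude with nucleon 1 removed. The response to one nucleon is
\begin{equation}
Q(b;s,\omega)=\av{F(b)\,|\,s_1=s,\ \omega_1=\omega}-\av{F(b)}_{A-1}.
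\end{equation}
We also define
\begin{equation}
F_*(b)=\int d^2s\,T(s)\,\E Q=A\left[\av{F}-\av{F}_{A-1}\right],
\end{equation}
and denote by $\sigma_*$ the coherent cross section computed with $F_*$ in place of $\av F$.

\subsection{The dipole-nucleus cross section}
\label{sec:models}

The hot-spot models are special cases. For them we take transverse photons, for which the $\jpsi$ overlap satisfies $d\mu\ge0$, and we neglect the shift $\zeta r$. The dipole amplitude is the Glauber product
\begin{equation}
\mathcal N_r(b)=1-\prod_{i=1}^A\left[1-n_r(b-s_i;\omega_i)\right].
\end{equation}
Let $\tau(u;\omega)\ge0$ be the nucleon profile and $g_r=\sigma_{\rm dp}(x,r)/2$. We consider
\begin{equation}
n_r=1-e^{-g_r\tau}\quad\text{(GG)},\qquad n_r=g_r\tau\quad\text{(GL)}.
\end{equation}
The first choice is the Glauber-Gribov model of~\cite{CCK} and has the form used in~\cite{MS17}. The second inserts the linear proton amplitude of~\cite{CCT} into the Glauber product.

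Define $p_r=(T*\E n_r)/A$, where $*$ denotes convolution, and $w_r=(1-p_r)^{A-1}$. We require $p_r\le1$, which is automatic for GG. Independence gives
\begin{equation}
\av F=\int d\mu\,[1-(1-p_r)^A],\qquad
Q=\int d\mu\;w_r(b)\,n_r(b-s;\omega).
\label{eq:Qglauber}
\end{equation}
Since $Ap(1-p)^{A-1}\le1-(1-p)^A$, these models satisfy
\begin{equation}
Q\ge0,\qquad \sigma_*\le\scoh .
\label{eq:pos}
\end{equation}

Let $G_B(u)=e^{-u^2/2B}/(2\pi B)$. In the energy-dependent hot-spot model, $\tau=\Nh^{-1}\sum_kG_{\Bh}(u-u_k)$, with positions $u_k$ drawn from $G_{\Bp}$ and with $\Nh$ drawn separately for each nucleon. Set $B=\Bp+\Bh$ and $\eta=\E(1/\Nh)$. Separating equal from distinct hot spots gives
\begin{equation}
\E\tau=G_B,\qquad
\E\tau^2=\frac{1-\eta}{4\pi B}\,G_{B/2}+\frac{\eta}{4\pi\Bh}\,G_{B-\Bh/2},
\label{eq:tau2}
\end{equation}
and hence
\begin{equation}
\|\tau\|^2\equiv\int d^2u\,\E\tau^2=\frac{1+\eta\Bp/\Bh}{4\pi B}.
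\end{equation}
The geometric-scaling model of~\cite{CCK} is linear in $\sum_i\tau(b-s_i;\omega_i)$, so its ratio is exactly $A\|\tau\|^2/\int(T*G_B)^2-1/A$. It depends on energy only through $\eta$. The problem is to control the ratio once the amplitude is nonlinear.

\section{Bounds on the ratio and comparison to data}

We use three standard inequalities. The first is the sharp Sobolev form of the isoperimetric inequality in the plane~\cite{FF}, $(\int|\nabla\phi|)^2\ge4\pi\int|\phi|^2$. Applied to the mean amplitude it reads
\begin{equation}
M^2\ge4\pi\scoh,\qquad M\equiv\int d^2b\,|\nabla\av F| .
\label{eq:iso}
\end{equation}
The second is Chebyshev's inequality: two functions of one variable that are monotonic in the same direction have non-negative covariance in any probability measure. The third states that a probability density $\phi$ in the plane with $\int u^2\phi=m$ satisfies
\begin{equation}
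\int d^2u\,\phi^2\ge\frac{4}{9\pi m}.
\label{eq:moment}
\end{equation}
It follows from the Cauchy-Schwarz inequality with $\chi=\max(1-u^2/3m,0)$, because $\int\phi\chi\ge2/3$ and $\int\chi^2=\pi m$.

\subsection{Results for arbitrary dynamics}

Our main result is that, under assumptions (i) and (ii),
\begin{equation}
\boxed{\;\sinc+\frac{\sigma_*}{A}\;\ge\;\frac{4\pi}{J\,\Seff}\,\scoh\;}
\label{eq:main}
\end{equation}
where $\Seff$ is the area of the normalized response profile of Eq.~(\ref{eq:nu}) below. In particular, if $F(b)$ depends only on the nucleons within a distance $\ell$ of $b$, then
\begin{equation}
\Rat\ge\frac{4(1-q)}{J\ell^2},\qquad q=\frac{\pi\ell^2\max T}{A}.
\label{eq:range}
\end{equation}
The strength of the interaction does not appear.

The proof has three steps. First we bound the variance by the response, using Hoeffding's projection~\cite{Hoeffding}. The $A$ variables $Q(b;s_i,\omega_i)-F_*(b)/A$ are centered and independent. Subtracting their sum from $F(b)-\av{F(b)}$ leaves a remainder orthogonal to each of them. Therefore
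\begin{equation}
\Var\,F(b)+\frac{|F_*(b)|^2}{A}\ge V(b)\equiv\int d^2s\,T(s)\,\E|Q(b;s,\omega)|^2 .
\label{eq:var}
\end{equation}

Second, we express the gradient of the mean through the same response. By (ii), $\av{F(b+c)}$ is the average of $F(b)$ with each density $T(s_i)$ replaced by $T(s_i+c)$. Differentiating at $c=0$ and using $\int\nabla T=0$ gives
\begin{equation}
\nabla\av{F(b)}=\int d^2s\;\nabla T(s)\;\E Q(b;s,\omega).
\label{eq:grad}
\end{equation}

Third, we compare the two. Let $e(b)$ be a unit vector, complex if necessary, with $e\cdot\nabla\av F=|\nabla\av F|$. Define
\begin{equation}
\nu(u;\omega)=\frac1M\int d^2s\;e(s+u)\cdot\nabla T(s)\;Q(s+u;s,\omega),\qquad
\frac1{\Seff}=\int d^2u\;\E|\nu|^2 .
\label{eq:nu}
\end{equation}
By Eq.~(\ref{eq:grad}), $\int d^2u\,\E\nu=1$. Thus $\nu$ is the shape of a nucleon in the medium, with the overall absorption divided out. The Cauchy-Schwarz inequality gives
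\begin{equation}
M^2|\nu(u;\omega)|^2\le J\int d^2s\,T(s)\,|Q(s+u;s,\omega)|^2 .
\end{equation}
Integrating over $u$ and averaging over $\omega$ yields $M^2/\Seff\le J\int V$. With Eqs.~(\ref{eq:iso}) and~(\ref{eq:var}) this proves Eq.~(\ref{eq:main}).

For a finite range, $Q$ vanishes when $|b-s|>\ell$. Then $\nu$ is supported in a disk of radius $\ell$, and its normalization implies $\Seff\le\pi\ell^2$. The same support property gives $|F_*|^2\le\pi\ell^2(\max T)\,V$, so that $\Var\,F\ge(1-q)V$. This proves Eq.~(\ref{eq:range}).

There is also a bound at fixed $t$. Suppose that $\E Q\ge0$, that is, adding a nucleon does not lower the mean amplitude. Then
\begin{equation}
\frac{d\sinc}{d|t|}+\frac1A\frac{d\sigma_*}{d|t|}\ge\frac{|\Lambda(\Delta)|^2}{J}\,\scoh,\qquad \Lambda(0)=1 .
\label{eq:diff}
\end{equation}
Here $\Lambda$ is the Fourier transform of the probability density
\begin{equation}
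\nu_+(u)=\frac1{M_+}\int d^2s\,|\nabla T(s)|\,\E Q(s+u;s,\omega),
\end{equation}
with $M_+$ fixed by normalization. To see this, let $\tilde Q$ be the Fourier transform of $Q(s+u;s,\omega)$ with respect to $u$. The projection argument, applied to $\tilde F$, shows that the left side of Eq.~(\ref{eq:diff}) is at least $\int T\,\E|\tilde Q|^2/4\pi$. By Cauchy-Schwarz, $M_+^2|\Lambda|^2\le J\int T\,\E|\tilde Q|^2$. Equation~(\ref{eq:grad}) gives $M_+\ge M$, and Eq.~(\ref{eq:iso}) completes the proof.

We call the left side of Eq.~(\ref{eq:diff}) the quasi-free cross section. Its second term fills the forward dip caused by the fixed number of nucleons~\cite{LS}. In the impulse approximation the sum is exactly $A$ times the exclusive plus dissociative cross section of a nucleon. In the Glauber models the second term varies on the scale of the coherent peak, and its integral over all $t$ is at most $\scoh/A$. At $t=0$ the bound is $\scoh/J$, which contains no property of the nucleon or of the meson.

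The constants in Eqs.~(\ref{eq:main}) and~(\ref{eq:range}) cannot be improved for general $T$. Take a single dipole size and $n=\epsilon\,\theta(\ell-|u|)$, for which
\begin{equation}
\av F=1-(1-p)^A,\qquad \Var\,F=(1-2p+\epsilon p)^A-(1-p)^{2A}.
\end{equation}
Choose $T=y(|b|)/(\epsilon\pi\ell^2)$, where $y'=-ye^{-y}/a$ and $y(R_0)=1$. As $\ell\to0$ we have $A\to\infty$, $q\to0$ and $Ap\to y$, so $\Var\,F\to e^{-2y}(e^{\epsilon y}-1)$. With $Y=\int d^2b\,ye^{-2y}$ we find
\begin{equation}
\sinc\to\epsilon Y[1+O(\epsilon)],\qquad J\ell^2=\frac{Y}{\epsilon\pi a^2},\qquad M\to\frac Ya .
\end{equation}
Letting $\epsilon\to0$ gives $\Rat J\ell^2\to M^2/(\pi\scoh)$. Finally, for $R_0/a\to\infty$ the profile $1-e^{-y}$, as a function of $b/R_0$, tends to the unit disk with exponentially small tails. Then $M/R_0\to2\pi$ and $\scoh/R_0^2\to\pi$, so $\Rat J\ell^2\to4$.

\subsection{Results for the hot-spot models}

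The models of Sec.~\ref{sec:models} have no sharp range, so their effective area must be estimated. We give one bound for an arbitrary distribution of $\tau$ and two closed forms for Gaussian hot spots.

Let $F_N=\int d\mu\,n_r$ be the production amplitude on a free nucleon, with moments $F_1=\E F_N$ and $F_2=\E F_N^2$, and let $\gamma=|\nabla T|$. For GG and GL, at any opacity,
\begin{equation}
\Rat+\frac1A\ge\frac{4\pi}{\int d^2b\,I(b)},\qquad
I=\left(\frac{\gamma^2}{T}*F_2\right)\frac{(\gamma*F_1)^2}{(\gamma*F_2)^2}.
\label{eq:quad}
\end{equation}
The right side involves only the nuclear density and the free nucleon.

To prove this, fix $b$ and note that $F_N$ and $Q$ depend on $(u,\omega)$ only through $\tau$. Their quotient is constant for GL. For GG, its derivative with respect to $\tau$ is the covariance of $w_r$ and $g_r/(e^{g_r\tau}-1)$ in the measure proportional to $n_r\,d\mu$. Both decrease with $g_r$, so $Q/F_N$ is non-decreasing in $\tau$, as is $F_N$. Chebyshev's inequality with the weight $\gamma(b-u)F_N$ then gives
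\begin{equation}
|\nabla\av F|\le\E\!\int\!\gamma\,Q\le\frac{\gamma*F_1}{\gamma*F_2}\;\E\!\int\!\gamma\,QF_N\le\sqrt{I(b)V(b)} ,
\end{equation}
where the first step is Eq.~(\ref{eq:grad}) and the last is Cauchy-Schwarz. Hence $M^2\le\int I\int V$, and Eqs.~(\ref{eq:pos}), (\ref{eq:iso}) and~(\ref{eq:var}) give Eq.~(\ref{eq:quad}).

In the optical approximation, used e.g.\ in~\cite{GSZ,LM}, the variation of $T$ across a nucleon is neglected, and we also drop $1/A$. Then $\int I=JS_N$, with
\begin{equation}
S_N=\frac{(\int F_1)^2}{\int F_2}=\frac{4\pi B_{\rm el}}{1+d}.
\end{equation}
Here $B_{\rm el}$ is the ratio of the forward to the integrated exclusive cross section on a proton, and $d$ is the ratio of the dissociative to the exclusive cross section. The impulse approximation gives $\Rat_{\rm IA}=A/(S_N\int T^2)$, so
\begin{equation}
\Rat\ge\frac{1+d}{JB_{\rm el}}=\kappa\,\Rat_{\rm IA},\qquad \kappa=\frac{4\pi\int T^2}{AJ}.
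\label{eq:kappa}
\end{equation}
The factor $\kappa$ does not depend on the energy, the wave function or the hot-spot structure.

The nucleon radius is comparable to $a$, so it is important to know that a floor survives at finite nucleon size. For Gaussian hot spots and a Woods-Saxon nucleus we show that, with no optical approximation,
\begin{align}
\Rat+\frac1A&\ge e^{-B/2a^2}\,\frac{1+\eta\Bp/\Bh}{JB}&&\text{(GL)},\label{eq:GL}\\
\Rat+\frac1A&\ge\frac{16\,\varphi(g_{\max}\|\tau\|^2)}{9J\,(2B+B^2/a^2)}&&\text{(GG)},\label{eq:GG}
\end{align}
where $\varphi(y)=(1-e^{-y})/y$ and $g_{\max}=\sup_rg_r$.

Both follow from a limit on how far absorption can widen a nucleon. The convolution of radial non-increasing functions is radial and non-increasing. Thus $\E n_r$ is of this type: it equals $g_rG_B$ for GL, and for GG at fixed $\Nh$ it equals $1-[1-G_{\Bp}*(1-e^{-g_rG_{\Bh}/\Nh})]^{\Nh}$. The same is then true of $p_r$ and $\av F$, so $w_r'\ge0$ and we may take $e=-\hat b$. Integrating by parts in Eq.~(\ref{eq:nu}) gives
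\begin{equation}
\nu=\frac1M\int d\mu\;n_r(u;\omega)\,C_r(u),\qquad
C_r(u)=\int d^2b\left(\frac{w_r}{|b|}+w_r'\right)T(b-u).
\end{equation}
The bracket is non-negative, so Eq.~(\ref{eq:WS}) implies $C_r\ge0$ and $\nabla^2C_r\le C_r/a^2$. The Bessel function $I_0\equiv I_0(|u|/a)$ satisfies the corresponding equality. The Wronskian $|u|(C_r'I_0-C_rI_0')$ therefore starts at zero and is non-increasing. We conclude that $C_r/I_0$ is non-increasing in $|u|$, whatever the opacity. We shall need the Gaussian integrals
\begin{equation}
\int G_BI_0=e^{B/2a^2},\qquad \int u^2G_BI_0=e^{B/2a^2}\left(2B+\frac{B^2}{a^2}\right).
\label{eq:tilt}
\end{equation}

For GL, $\nu=\tau C/\int G_BC$ with $C=\int d\mu\,g_rC_r$. By Eq.~(\ref{eq:tau2}), $\E\tau^2/G_B$ decreases with $|u|$. Using Cauchy-Schwarz, then Chebyshev's inequality with the weight $G_BI_0$, and then Eq.~(\ref{eq:tilt}), we obtain
\begin{equation}
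\frac{\|\tau\|}{\sqrt{\Seff}}\ge\frac{\int\E\tau^2\,C}{\int G_BC}\ge\frac{\int\E\tau^2\,I_0}{\int G_BI_0}\ge e^{-B/4a^2}\|\tau\|^2 .
\end{equation}
Inserting this in Eq.~(\ref{eq:main}) proves Eq.~(\ref{eq:GL}).

For GG, write $n_r=g_r\tau\,\varphi(g_r\tau)$, where $\varphi\le1$ is convex and decreasing. Equations~(\ref{eq:tau2}) and~(\ref{eq:tilt}) give $\int\E\tau^2I_0\le\|\tau\|^2e^{B/2a^2}$. Jensen's inequality with the weight $\tau I_0$ then yields $\int\E n_rI_0\ge g_re^{B/2a^2}\varphi(g_r\|\tau\|^2)$. Using Chebyshev's inequality with the weight $\E n_rI_0$, and $\E n_r\le g_rG_B$ in the numerator, we find for every $r$
\begin{equation}
\frac{\int u^2\,\E n_r\,C_r}{\int\E n_r\,C_r}\le\frac{\int u^2\,\E n_r\,I_0}{\int\E n_r\,I_0}\le\frac{2B+B^2/a^2}{\varphi(g_{\max}\|\tau\|^2)} .
\end{equation}
The probability density $\E\nu$ is a mixture over $r$, so its second moment obeys the same bound. Since $1/\Seff\ge\int(\E\nu)^2$, Eqs.~(\ref{eq:moment}) and~(\ref{eq:main}) prove Eq.~(\ref{eq:GG}).

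\subsection{Results for the black-disk limit}

Suppose now that each nucleon is completely black on a random region of arbitrary shape and size, the same for all dipoles. Then $F(b)$ equals a constant $F_0$ where $b$ is covered by a nucleon and vanishes elsewhere. Define the coherent radius by $\scoh=|F_0|^2\pi R_c^2$. For any thickness function with $|\nabla T|\le T/a$,
\begin{equation}
\Rat\ge\frac{2a\,(H_{2A}-H_A)}{R_c},\qquad H_{2A}-H_A=\sum_{k=A+1}^{2A}\frac1k\simeq\ln2 .
\label{eq:black}
\end{equation}
Equivalently, $\sinc$ is at least a fixed multiple of $\sqrt{\scoh}$, and this lower limit rises as the black region expands. The scaling with the perimeter is the known rim effect~\cite{GM,Tuchin,TW,LM}. Equation~(\ref{eq:black}) makes it an inequality valid for all nucleon shapes and sizes.

Let $p(b)$ be the probability that a given nucleon covers $b$. It is the convolution of $T/A$ with a non-negative function, so $|\nabla p|\le p/a$. The point $b$ is covered with probability $P(p)=1-(1-p)^A$. Setting $F_0=1$, we have $\scoh=\int P^2$ and $\sinc=\int P(1-P)$. Let $\Sigma(v)$ be the area of the region $p>v$, whose perimeter is at least $2\sqrt{\pi\Sigma(v)}$. The coarea formula gives
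\begin{equation}
\sinc\ge a\int d^2b\,P(1-P)\frac{|\nabla p|}{p}\ge2a\sqrt\pi\int_0^1dv\,P'(v)\,h(v)\sqrt{\Sigma(v)},
\end{equation}
with $h=(1-v)P(v)/(Av)$. Both $h$ and $\Sigma$ are non-increasing, and $P'dv$ is a probability measure. By Chebyshev's inequality the last integral is at least the product of
\begin{equation}
\int_0^1P'h\,dv=\int_0^1\frac{(1-v)^A-(1-v)^{2A}}{v}\,dv=H_{2A}-H_A
\end{equation}
and $\int_0^1P'\sqrt\Sigma\,dv$. The latter is at least $\sqrt{\scoh}=\sqrt\pi R_c$, by Minkowski's inequality applied to $P(p(b))=\int_0^1dv\,P'(v)\,\theta(p(b)-v)$. This proves Eq.~(\ref{eq:black}).

\subsection{Results for Pb targets}

The constant $J$ can be bounded in closed form. By Cauchy-Schwarz, $|\nabla T|^2/T\le\int dz\,|\nabla_\perp\varrho|^2/\varrho$. Averaging over angles gives
\begin{equation}
J\le\frac23\int d^3\xi\,\frac{\varrho'^2}{\varrho}=\frac{4\pi\varrho_0}{3a}\int_0^\infty\xi^2\,d[(1-f)^2].
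\end{equation}
On the whole line, $(1-f)^2$ is the distribution function of the larger of two independent logistic variables. In that distribution $(\xi-R_A)/a$ has mean $1$ and mean square $\pi^2/3$. Normalization gives $4\pi\varrho_0/3\le A/(R_A^3+\pi^2a^2R_A)$. Therefore
\begin{equation}
J\le\frac{A}{aR_A}\;\frac{1+2a/R_A+\pi^2a^2/3R_A^2}{1+\pi^2a^2/R_A^2}.
\end{equation}
For Pb, with $A=208$, $R_A=6.62$~fm and $a=0.546$~fm,
\begin{equation}
J\le64.1~{\rm fm}^{-2}<2.50~{\rm GeV}^2 .
\end{equation}

Up to terms of order $e^{-R_A/a}$, we also have $\max T=2\varrho_0R_A=2.12$~fm$^{-2}$ and a mean square transverse radius $\av{s^2}=\frac25R_A^2+\frac{14}{15}\pi^2a^2=20.3$~fm$^2$. Applying Eq.~(\ref{eq:moment}) to $T/A$ gives
\begin{equation}
\kappa\ge\frac{16A}{9\av{s^2}J}>0.28 .
\end{equation}

For the hot-spot model we use the parameters of~\cite{CCMR}: $\Bp=4.75$~GeV$^{-2}$, $\Bh=0.8$~GeV$^{-2}$ and $g_{\max}=2\pi\Bp$, so that $B=0.216$~fm$^2$. The number of hot spots follows a zero-truncated Poisson law with parameter $\lambda=0.015\,x^{-0.58}(1+300\sqrt x)$, which exceeds $6.7$ for $x\le0.01$. For $N\ge1$ one has $1/N\le1/(N+1)+3/[(N+1)(N+2)]$, so
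\begin{equation}
\eta\le\frac{1/\lambda+3/\lambda^2}{1-e^{-\lambda}}<0.22 .
\end{equation}
Hence $g_{\max}\|\tau\|^2<1$ and $\varphi>0.632$ in Eq.~(\ref{eq:GG}), for all $x\le0.01$. The resulting floors are collected in Tab.~\ref{tab:floors}.

\begin{table}
\caption{\label{tab:floors} Lower bounds for Pb. The quantity $D$ is the quasi-free cross section at $t=0$ divided by $\scoh$. The values of $\ell$ and $B_{\rm el}$ are examples. Only the two marked rows use the optical approximation.}
\begin{ruledtabular}
\begin{tabular}{lcl}
Dynamics & Equation & Bound\\
\hline
Any, with range $\ell=1$ fm & (\ref{eq:range}) & $\Rat\ge0.060$\\
Any, with $\E Q\ge0$ & (\ref{eq:diff}) & $D\ge0.40$ GeV$^{-2}$\\
\hline
GG or GL, optical & (\ref{eq:kappa}) & $\Rat\ge0.28\,\Rat_{\rm IA}$\\
GG or GL, optical, $B_{\rm el}=5$ GeV$^{-2}$ & (\ref{eq:kappa}) & $\Rat\ge0.080\,(1+d)$\\
GL with hot spots & (\ref{eq:GL}) & $\Rat\ge0.050\,(1+5.9\,\eta)-0.005$\\
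GG with hot spots, $x\le0.01$ & (\ref{eq:GG}) & $\Rat\ge0.024$\\
\hline
Black nucleons & (\ref{eq:black}) & $\Rat\ge0.75~{\rm fm}/R_c$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The Run 1 mid-rapidity cross sections of ALICE~\cite{ALICE13} give $\Rat\simeq0.98/2.38=0.41$. In Run 2, ALICE measured $\sinc=7.82\pm0.39\pm0.57~\mu$b for $0.04<|t|<1$~GeV$^2$~\cite{ALICE24}. The coherent cross section at the same energy is about $24~\mu$b~\cite{ALICE23}, so this interval alone contributes $0.33$ to $\Rat$. For representative HERA values $B_{\rm el}\simeq5$~GeV$^{-2}$ and $d\simeq0.8$~\cite{H1}, Eq.~(\ref{eq:kappa}) places the floor at $0.14$.

In the lowest bin of~\cite{ALICE24}, $0.04<|t|<0.08$~GeV$^2$, the central value of the incoherent cross section is $21.8~\mu$b/GeV$^2$. Divided by $\scoh$ this is $0.9$~GeV$^{-2}$, to be compared with the forward floor of $0.40$~GeV$^{-2}$. These data thus satisfy the bounds and exceed the strongest of them by a factor of two to three.

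\section{Discussion}

The calculations in~\cite{CCK,CCMR,GSZ,MSS,MRSSZ} each give $\Rat$ for one dynamics over a finite range of energies. The bounds above hold for whole classes of dynamics at every energy, and they limit how far the decrease found in~\cite{CCK} can go. A growing number of hot spots can remove only the term proportional to $\eta$. Absorption can supply, in the optical approximation, at most a further factor $1/\kappa<3.6$. The rest is protected by the nuclear surface. A decrease at fixed large $|t|$~\cite{CCMR,ALICE25} is compatible with all of this.

The results also bear on the interpretation of the CMS measurement~\cite{CMS25}. At fixed nucleon structure, absorption can lower $\Rat$ only by a bounded factor, and for black nucleons the floor, about $0.1$, changes only through $R_c$. A continued fall toward zero is therefore not what the black-disk limit predicts, and the value of $\Rat$ must be considered along with its slope. The mid-rapidity values lie well above the floors, so we do not suggest that this limit has been reached.

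The bounds can be tested. In the notation of~\cite{CMS25}, Eq.~(\ref{eq:kappa}) states that the incoherent nuclear suppression factor is at least $0.28$ times the coherent one. A clear violation could not be repaired by changing the dipole cross section, the hot-spot distribution or a positive overlap $\Psi^*\Psi_{\rm V}$.

The main physical restriction, besides the Good-Walker framework itself~\cite{Klein}, is the independence of the nucleons, which we share with~\cite{CCK}. Mixtures of independent ensembles, such as a randomly oriented deformed nucleus, obey the smallest floor of their components, because mixing can only raise the variance and lower the squared mean. Pauli blocking, short-range correlations and the center-of-mass constraint are not included in Tab.~\ref{tab:floors}.

For correlated nucleons and a finite range $\ell$, the argument still applies in the following form. Let $I_\ell(b)$ be the Fisher information, with respect to a rigid shift of the nucleus, of the configuration within a distance $\ell$ of $b$. The Cram\'er-Rao inequality reads $|\nabla\av F|^2\le I_\ell\,\Var\,F$, and Eq.~(\ref{eq:iso}) gives $\Rat\ge4\pi/\int I_\ell$. We have not evaluated this integral for a realistic ground state.

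Finally, the constant $4\pi$ is optimal over all densities, but the numbers for Pb are conservative. The least precise is Eq.~(\ref{eq:GG}), which treats every dipole as the largest one and discards the hot-spot contribution to the variance. The integral in Eq.~(\ref{eq:quad}) retains that contribution and can be evaluated for any given nucleon model without sampling nuclei.

\section{Summary, conclusions and outlook}

We have proved that the ratio of incoherent to coherent photonuclear production has a floor, set by the Fisher information of the nuclear density and the effective area of a nucleon. For independent nucleons it holds for any translation-invariant dynamics, and its constant is optimal. When the response to a nucleon is positive, the forward version depends on the density alone. In hot-spot models the floor persists to all orders of multiple scattering, and the incoherent cross section does not vanish in the black-disk limit.

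Measurements of both cross sections at the highest LHC energies, including the region just outside the coherent peak, will show how closely these floors are approached. On the theory side, the next step is to evaluate the local Fisher information for correlated nuclear wave functions.

\end{document}
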